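\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\norm}[1]{\left\| #1\right\|}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A short proof that Leray's profiles vanish]{A short proof that Leray's self-similar profiles in Marcinkiewicz and Morrey spaces vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guevara and Phuc that excludes backward self-similar Navier--Stokes solutions with profiles in certain Marcinkiewicz and Morrey type classes. The proof is a single weighted energy estimate for the head pressure, and it uses neither $\epsilon$-regularity nor any earlier nonexistence theorem. It shows more generally that a profile whose $L^2$ norm on the unit ball centered at $y$ is $o(|y|)$ must be constant.
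\end{abstract}

\maketitle

\section{Introduction}

Consider the incompressible Navier--Stokes equations in $\R^3$ with viscosity $\nu>0$,
\begin{equation}\label{NSE}
u_t-\nu\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dive u=0.
\end{equation}
As candidates for blow-up at a time $T$, Leray \cite{Leray} proposed solutions of the form
\begin{equation}\label{ansatz}
u(x,t)=\lambda U(\lambda x),\quad p(x,t)=\lambda^2P(\lambda x),\quad \lambda=[2a(T-t)]^{-1/2},
\end{equation}
where $a>0$. For such a pair, \eqref{NSE} reduces to the system
\begin{equation}\label{SNSE}
-\nu\Delta U+aU+a(y\cdot\nabla)U+(U\cdot\nabla)U+\nabla P=0,\qquad \dive U=0
\end{equation}
in $\R^3$. Every gradient of a harmonic function solves \eqref{SNSE} with a suitable $P$, so a nonexistence theorem has to restrict $U$ at infinity.

Ne\v{c}as, R\r{u}\v{z}i\v{c}ka, and \v{S}ver\'ak \cite{NRS} proved that solutions $U\in L^3(\R^3)$ vanish. They observed that the head pressure
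\begin{equation}\label{head}
\Pi=P+\tfrac12|U|^2+a\,y\cdot U
\end{equation}
obeys a maximum principle. Tsai treated $U\in L^q(\R^3)$ for $q>3$, and also obtained the following result.

\begin{thm}[Tsai \cite{Tsai}]\label{Tsai}
A weak solution $u$ of \eqref{NSE} of the form \eqref{ansatz} is zero if
$$\sup_{T-1<t<T}\int_{B_1(0)}|u|^2dx+\int_{T-1}^T\int_{B_1(0)}|\nabla u|^2dx\,dt<\infty.$$
\end{thm}

Tsai's argument compares $\Pi$ with a barrier, which requires pointwise bounds on $U$ and $\Pi$ at infinity. For Theorem \ref{Tsai}, the bound on $U$ comes from the $\epsilon$-regularity theory of Caffarelli, Kohn, and Nirenberg \cite{CKN}.

This paper concerns two later theorems of Guevara and Phuc. The first involves the Marcinkiewicz space $L^{q,\infty}(\R^3)$, defined by the condition $\sup_{t>0}t^q|\{|U|>t\}|<\infty$.

\begin{thm}[Guevara--Phuc \cite{GP}]\label{weakLq}
A weak solution $U\in W^{1,2}_{\rm loc}(\R^3)$ of \eqref{SNSE} vanishes if it lies in $L^{12/5}(\R^3)$, or in $L^{q,\infty}(\R^3)$ for some $12/5<q<6$.
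\end{thm}

For the second and more general one, let ${\bf I}_1g=c\,|\cdot|^{-2}*g$ be the Riesz potential of order one. Let $\M^{2,\gamma}(\R^3)$ be the Morrey space of functions $g$ with $\int_{B_r(x)}|g|^2\le Cr^{3-\gamma}$ for all $x$ and $r$.

\begin{thm}[Guevara--Phuc \cite{GP}]\label{Morrey}
Let $U\in W^{1,2}_{\rm loc}(\R^3)$ be a weak solution of \eqref{SNSE} and let $0<\gamma\le3$. Then $U\equiv0$ provided that
\begin{equation}\label{GPcond}
\int_{B_r(x)}{\bf I}_1(\chi_{B_r(x)}|U|^2)^2\,dy\le Cr^{3-\gamma}\qquad\text{for all }x\in\R^3,\ r>0.
\end{equation}
This applies in particular when ${\bf I}_1(|U|^2)\in\M^{2,\gamma}(\R^3)$.
\end{thm}

The proof in \cite{GP} constructs the pressure as a distribution of negative order, iterates the local energy equality for $u$, and then invokes Theorem \ref{Tsai}. Chae and Wolf \cite{CW} reached $L^{q,\infty}$ for all $q>3/2$ by means of a new $\epsilon$-regularity criterion. Jiu, Wang, and Wei \cite{JWW} treated a scale of Morrey spaces that covers \eqref{GPcond}, again by reduction to Theorem \ref{Tsai}. Zhang and Zhao \cite{ZZ} enlarged that scale, building on \cite{Tsai,CW,JWW}. Pineau and Vicol \cite{PV} recently found a weighted $L^2$ argument that avoids the maximum principle, under the pointwise hypothesis $|U(y)|\le C(1+|y|)^{-1}$.

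Our aim is to prove Theorems \ref{weakLq} and \ref{Morrey} directly, with none of these results as input. The argument gives the following stronger statement.

\begin{thm}\label{main}
Let $U\in W^{1,2}_{\rm loc}(\R^3)$ be a weak solution of \eqref{SNSE} such that
\begin{equation}\label{hyp}
\norm{U}_{L^2(B_1(y))}=o(|y|)\qquad\text{as }|y|\to\infty.
\end{equation}
Then $U$ is constant.
\end{thm}

The solution $U=(y_1,-y_2,0)$ shows that $o(|y|)$ cannot be replaced by $O(|y|)$. The closest earlier statement that we know is \cite[Theorem 1.1]{CW}, which assumes that $\norm{U}_{L^q(B_1(y))}+\norm{\curl U}_{L^2(B_1(y))}=o(|y|^{1/2})$ for some $q>0$. We make no claim about the exponents of local integrability below $2$ that are treated in \cite{CW,JWW,ZZ}.

Let us check that Theorem \ref{main} contains the three preceding theorems. On $B_r(x)$ we have ${\bf I}_1(\chi_{B_r(x)}|U|^2)\ge c\,r^{-2}\int_{B_r(x)}|U|^2$, so \eqref{GPcond} implies
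$$\int_{B_r(x)}|U|^2dy\le Cr^{2-\gamma/2}.$$
Taking $r=1$ gives \eqref{hyp}, so $U$ is constant. Letting $r\to\infty$ shows that the constant is zero. This proves Theorem \ref{Morrey}. Next, for every $2<q<\infty$, a function in $L^{q,\infty}(\R^3)$ has uniformly bounded $L^2$ norms on unit balls and cannot be a nonzero constant. This proves Theorem \ref{weakLq}, since $L^{12/5}\subset L^{12/5,\infty}$. Finally, the bound on the first term in Theorem \ref{Tsai} says that $\int_{B_\lambda(0)}|U|^2\le C\lambda$ for large $\lambda$. This too implies \eqref{hyp} and excludes nonzero constants.

Theorem \ref{main} is proved in Section \ref{secproof}. We let $k$ be the maximum of $\Pi$ on a large ball, and estimate $(\Pi-k)_+$ in the energy norm with the weight $|y|^{-m}$. The drift $y\cdot\nabla$ then yields a coercive term, and \eqref{hyp} makes the drift $U\cdot\nabla$ a small perturbation. Since $m$ may be taken large, a polynomial bound on $\int_{B_R}|\Pi|^{2/3}$ is enough to remove the cutoff. Such a crude bound follows from the $L^2$ growth of $U$ alone (Section \ref{secpressure}). Thus no pointwise or gradient estimate for $U$ at infinity is needed.

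The equation for $\Pi$ and the plan of showing that $\Pi$ is constant are taken from \cite{NRS,Tsai}. Our estimate is an integral substitute for Tsai's barrier lemma. Testing with truncations goes back to De Giorgi and Stampacchia, and one-sided bounds for the head pressure were used for steady flows in \cite{FR,Struwe}. Splitting the pressure locally into a singular integral and a harmonic function is standard; see \cite{CKN}.

\section{Preliminaries}

We write $B_R=B_R(0)$, denote the norm of $L^s(\R^3)$ by $\norm{\cdot}_s$, and sum over repeated indices. Constants $C$ may depend on the solution, but never on the radius $R$.

\begin{definition}
A weak solution of \eqref{SNSE} is a field $U\in W^{1,2}_{\rm loc}(\R^3)$ with $\dive U=0$ such that
$$\int_{\R^3}\big(\nu\nabla U:\nabla\varphi+[aU+a(y\cdot\nabla)U+(U\cdot\nabla)U]\cdot\varphi\big)dy=0$$
for every divergence-free $\varphi\in C_0^\infty(\R^3;\R^3)$.
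\end{definition}

Replacing $U(y)$ by $(a\nu)^{-1/2}U(\sqrt{\nu/a}\,y)$ preserves \eqref{hyp}, so from now on we assume that $\nu=a=1$.

Besides Sobolev's inequality and the basic properties of harmonic functions, we use three classical facts.

\begin{itemize}
\item[(a)] Weak solutions of \eqref{SNSE} are smooth. This is the usual local bootstrap with interior Stokes estimates; see \cite{Galdi,NRS}.
\item[(b)] Let $T_{ij}$ be the Fourier multiplier with symbol $-\xi_i\xi_j/|\xi|^2$. Then $|\{|T_{ij}g|>t\}|\le C\norm{g}_1/t$ for all $g\in L^1\cap L^2$ and $t>0$; see \cite[Theorem 6.2.7]{Grafakos}.
\item[(c)] If $b$ is locally bounded and $h\in C^2(\R^3)$ satisfies $\Delta h-b\cdot\nabla h\ge0$ and attains its supremum, then $h$ is constant; see \cite[Theorem 3.5]{GT}.
\end{itemize}

The growth hypothesis enters our estimates through the next lemma.

\begin{lemma}\label{drift}
Let $U\in L^2_{\rm loc}(\R^3)$ satisfy \eqref{hyp}. Then
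\begin{equation}\label{growth}
\int_{B_R}|U|^2dy\le CR^5\qquad\text{for }R\ge1.
\end{equation}
Moreover, given $\epsilon>0$, for all sufficiently large $r$ we have
\begin{equation}\label{small}
\int_{\R^3}\frac{|U|}{|y|}\,w^2dy\le\epsilon\norm{w}_{W^{1,2}}^2
\end{equation}
for every $w\in W^{1,2}(\R^3)$ that vanishes on $B_r$.
\end{lemma}

\begin{proof}
Tile $\R^3$ by unit cubes $K$, each of which lies in the unit ball with the same center. The ball $B_R$ meets $O(R^3)$ cubes, and each contributes $O(R^2)$ to the integral in \eqref{growth}. Next, by \eqref{hyp}, the number $\delta(r)=\sup_K\norm{U/|y|}_{L^2(K\setminus B_r)}$ tends to $0$ as $r\to\infty$. By the H\"older and Sobolev inequalities on each cube, the left side of \eqref{small} is at most $\delta(r)\sum_K\norm{w}_{L^4(K)}^2\le C\delta(r)\norm{w}_{W^{1,2}}^2$.
\end{proof}

\section{The pressure estimate}\label{secpressure}

Let $U$ be a weak solution of \eqref{SNSE}, and put
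$$b=y+U,\qquad L=\Delta-b\cdot\nabla,$$
so that $\dive b=3$. The field $LU-U$ is smooth by (a), and it is curl-free by the definition of a weak solution. Hence there is a smooth function $P$, which we fix, with
\begin{equation}\label{gradP}
\nabla P=LU-U=\Delta U+2U-\partial_j(b_jU).
\end{equation}
Taking the divergence gives
\begin{equation}\label{lapP}
-\Delta P=\partial_iU_j\,\partial_jU_i=\partial_i\partial_j(U_iU_j).
\end{equation}

We recall the identity of \cite{NRS} for $\Pi=P+\frac12|b|^2-\frac12|y|^2$. Since $Lb=\nabla P-y$, we have
$$L(\tfrac12|b|^2)=b\cdot\nabla P-b\cdot y+|\nabla U|^2+3,\qquad L(\tfrac12|y|^2)=3-b\cdot y.$$
Together with \eqref{lapP}, this gives
\begin{equation}\label{LPi}
L\Pi=|\nabla U|^2-\partial_iU_j\,\partial_jU_i=|\curl U|^2\ge0.
\end{equation}

\begin{lemma}\label{pressure}
If $U$ satisfies \eqref{growth}, then $\int_{B_R}|\Pi|^{2/3}dy\le CR^7$ for $R\ge1$.
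\end{lemma}

\begin{proof}
Let $g_{ij}=\chi_{B_{R+1}}U_iU_j$ and $Q=T_{ij}g_{ij}\in L^2(\R^3)$. Note that $\norm{g_{ij}}_1\le CR^5$. Fix a radial $\rho\in C_0^\infty(B_1)$ with integral $1$. By \eqref{lapP}, $P-Q$ is harmonic in $B_{R+1}$, so the mean value property gives
$$\Pi=F+\rho*P-\rho*Q\quad\text{a.e. in }B_R,\qquad F:=Q+\tfrac12|U|^2+y\cdot U.$$

The functions $T_{ij}\rho$ are bounded because $\hat\rho\in L^1$. Therefore $|\rho*Q|=|(T_{ij}\rho)*g_{ij}|\le CR^5$. Convolving \eqref{gradP} with $\rho$ and moving the derivatives onto $\rho$, we find that on $B_R$
$$|\nabla(\rho*P)|\le C\int_{B_{R+1}}(1+|y|^2+|U|^2)\,dy\le CR^5.$$
Thus $|\rho*P|\le|(\rho*P)(0)|+CR^6$ on $B_R$, and the two convolutions contribute at most $CR^3(R^6)^{2/3}=CR^7$ to the integral.

Finally, (b) and Chebyshev's inequality give $|B_R\cap\{|F|>t\}|\le CR^5/t$. Hence
\[
\int_{B_R}|F|^{2/3}dy\le|B_R|+CR^5\int_1^\infty t^{-4/3}dt\le CR^5.\qedhere
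\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m=31$, and fix $r\ge2m$ such that \eqref{small} holds with $\epsilon=1/(2m)$. Set
$$k=\max_{\overline{B_r}}\Pi,\qquad v=(\Pi-k)_+,\qquad f=|y|^{-m}v.$$
The functions $v$ and $f$ are locally Lipschitz and vanish on $B_r$. We claim that they vanish everywhere.

For $R>r$, choose $\zeta\in C_0^\infty(B_{2R})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_R$, and $|\nabla\zeta|\le2/R$. Write
$$A=B_{2R}\setminus B_R,\qquad \phi=|y|^{-m}\zeta^{16},\qquad w=v\phi=f\zeta^{16}.$$
Test \eqref{LPi} with the nonnegative, compactly supported Lipschitz function $v\phi^2$. Since $\dive b=3$, we obtain
\begin{align*}
0&\ge\int\nabla v\cdot\nabla(v\phi^2)+\frac12\int\phi^2\,b\cdot\nabla(v^2)\\
&=\int|\nabla w|^2-\int v^2\Big(|\nabla\phi|^2+\phi\,b\cdot\nabla\phi+\frac32\phi^2\Big).
\end{align*}
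Now $\nabla\phi=-m\phi\,y/|y|^2+16|y|^{-m}\zeta^{15}\nabla\zeta$ and $b=y+U$. So the expression in parentheses is at most
$$\Big(\frac{2m^2}{|y|^2}-m+\frac32+m\frac{|U|}{|y|}\Big)\phi^2+C\chi_A(1+|U|)|y|^{-2m}\zeta^{30}.$$
Where $v\ne0$ we have $|y|\ge2m$, and so $2m^2|y|^{-2}-m+\frac32\le-1$. Consequently
\begin{equation}\label{energy}
\norm{w}_{W^{1,2}}^2\le m\int\frac{|U|}{|y|}\,w^2+C\int_A(1+|U|)f^2\zeta^{30}.
\end{equation}

By the choice of $r$, the first term on the right is at most half of the left side. We absorb it and apply Sobolev's inequality on the left. On the right we use the Cauchy--Schwarz inequality with \eqref{growth}, and then H\"older's inequality with exponents $8/5$ and $8/3$. Since $f^4\zeta^{60}=w^{15/4}f^{1/4}$, this gives
$$\norm{w}_6^2\le CR^{5/2}\Big(\int_Aw^{15/4}f^{1/4}\Big)^{1/2}\le CR^{5/2}\norm{w}_6^{15/8}\Big(\int_Af^{2/3}\Big)^{3/16}.$$
On $A$ we have $f\le R^{-m}(|\Pi|+|k|)$, so $\int_Af^{2/3}\le CR^{7-2m/3}$ by Lemma \ref{pressure}. As $\norm{w}_6$ is finite, it follows that
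$$\norm{f}_{L^6(B_R)}\le\norm{w}_6\le CR^{20}\Big(\int_Af^{2/3}\Big)^{3/2}\le CR^{61/2-m}=CR^{-1/2}.$$
Letting $R\to\infty$ proves the claim.

Thus $\Pi\le k$ in $\R^3$, with equality at some point of $\overline{B_r}$. By (c), $\Pi$ is constant, and then \eqref{LPi} gives $\curl U=0$. Since also $\dive U=0$, the field $U$ is harmonic. The mean value property and \eqref{hyp} now give $|U(y)|=o(|y|)$, so $U$ is constant by Liouville's theorem.
\end{proof}

\end{document}
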